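\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ra}{\rightarrow}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\hg}{\widehat{\gamma}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{\bf Complexes in Grassmannians are determined by their singular hypersurfaces}
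\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Klein showed that a general quadratic line complex in $\PP^3$ shares its singular surface with a curve of other complexes. We prove that this case stands alone. In every other Grassmannian, every smooth quadratic complex is determined by its singular hypersurface. In every Grassmannian the same holds for a general complex of any degree $d\geq 3$. Outside Klein's case we show moreover that the singular hypersurfaces of general complexes fill an open subset of the space of subvarieties with smooth conormal variety.
\end{abstract}

\section{Introduction}

Let $V$ be a complex vector space of dimension $N$ and $G=\Gr(k,V)$ the Grassmannian of its $k$-dimensional subspaces, where $2\leq k\leq N-2$. A {\it complex of degree} $d\geq 2$ is a divisor $X\in|\cO_G(d)|$. It is called {\it quadratic} if $d=2$, and a {\it line complex} if $k=2$. The $k$-spaces containing a given $(k-1)$-space $A$ form a linear space $\alpha(A)\subset G$. The spaces $A$ for which $\alpha(A)\cap X$ is singular form, in general, a hypersurface $S(X)$ in $B=\Gr(k-1,V)$, the {\it singular hypersurface} of $X$. Two complexes are {\it cosingular} if they have the same singular hypersurface.

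The classical case is $(k,N,d)=(2,4,2)$, which we call {\it Klein's case}. Here $S(X)$ is in general a Kummer surface, and Klein \cite{K} found that the complexes cosingular to $X$ form a curve (see also \cite{J}). Avritzer and Lange \cite{AL} interpreted $X\mapsto S(X)$ as a morphism $\pi$ of moduli spaces and computed the dimension of its general fibre for the Segre symbols with positive-dimensional moduli. Our aim is to determine the fibres and the image of $\pi$ for arbitrary $k$, $N$ and $d$.

The main result (Theorem \ref{teoquad}) is a global Torelli theorem: {\it if $G\neq\Gr(2,4)$, then every smooth quadratic complex is the only complex with its singular hypersurface}. There is no genericity assumption on $X$, and the competing complexes may have arbitrary singularities. For arbitrary degree we prove the same for all {\it ordinary} complexes (Theorem \ref{teoord}). These are defined in Section 2 and include the general complex. So Klein's case is the only triple $(k,N,d)$ for which a general complex has a cosingular partner. Finally we describe the image. Outside Klein's case, $\pi$ maps a dense open set of complexes isomorphically onto an open subset of the space of subvarieties of $B$ with smooth conormal variety (Theorem \ref{teoopen}). For $d\geq3$ we do not know whether every smooth complex is ordinary.\\

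For $k=2$ and $N=5$ the smooth quadratic complexes are the Gushel--Mukai fivefolds contained in $\Gr(2,5)$, and $S(X)$ is a hyperplane section of the associated EPW sextic \cite[Section 4]{DK}. Thus this sextic threefold determines the fivefold. For $k=2$ and any $N$, the equation of a quadratic complex is an algebraic curvature tensor, and $S(X)$ is given by the determinant of its Jacobi operator. For $N=4$ this is the Fresnel surface of a linear medium, where the reconstruction problem was studied by Dahl \cite{D}.

In degree $2$ the problem concerns the uniqueness of a symmetric determinantal representation. For the general theory see \cite{Be}. For matrices of linear forms, Brassil and Reichstein \cite{BR} proved that a general symmetric determinantal hypersurface has finitely many representations. Kuznetsov \cite{Ku} studied to what extent a quadric bundle is determined by its cokernel sheaf, which is finer information than its discriminant. If $N<2k$, every member of $X$ is a singular point of some $\alpha(A)\cap X$, and our problem is close to biduality. For reconstruction by conormal methods in Grassmannians see \cite[Chapter 4]{GKZ} and the recent work of Pratt \cite{P}. If $N\geq 2k$, in particular for all line complexes, these singular points fill only a proper subvariety of $X$, and Klein's case shows that a global argument is needed.\\

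The proof studies the scheme $\Sigma$ of singular points of the hypersurfaces $\alpha(A)\cap X$. For an ordinary complex it is the normalization of the conormal variety of $S(X)$, and the $d$-th power of the Pl\"ucker bundle is the contact line bundle. A Lefschetz theorem recovers the Pl\"ucker bundle, and Bott's theorem then recovers $X$. Klein's curves are due to a single cohomology group, $H^1(\PP^3,\Omega^1)$. The most delicate step is to show that every smooth quadratic complex is ordinary. If $\Sigma$ had an extra component, a residue construction would give a section of a certain vector bundle supported on this component, and Bott's theorem forbids such a section.\\

{\it Notation}: We work over $\CC$. The projective space $\PP(W)$ parametrizes lines in $W$. We put $r=N-k+1\geq3$ and $b=\dim B=(k-1)r$. Pullbacks of bundles from $B$ are denoted by the same letter as the bundles themselves. Subscripts as in $F_t$, $F_y$, $F_{ty}$ denote vectors and matrices of partial derivatives.

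\section{The singular hypersurface of a complex}

Let $\FF$ be the variety of flags $A\subset U$ with $A\in B$ and $U\in G$. It has dimension $b+r-1=kr-1$. Let $p:\FF\ra B$ be the projection, and let $\xi$ and $H$ be the pullbacks of the Pl\"ucker classes of $G$ and $B$. The class $\xi+H$ is ample. If $Q$ is the universal quotient bundle on $B$, we put
$$
E=Q^\vee(1),\qquad\mbox{so that}\qquad \det E=\cO_B(r-1).
$$
Since $\det U=\det A\otimes U/A$, we have $\FF=\PP(E^\vee)$, with tautological subbundle $\cO(-\xi)\subset E^\vee$.

An equation $F$ of a complex $X$ is a section of $\cO_\FF(d\xi)$, or equivalently of $\Sym^dE$. In local coordinates $t$ on $B$ and a local frame of $E$ it is a function $F(t,y)$ which is a form of degree $d$ in $y\in\CC^r$. Taking the discriminant $\Delta$ of this form gives a section
$$
\Delta(F)\in H^0(B,\cO_B(\delta)),\qquad \delta=(r-1)\,d\,(d-1)^{r-1}.
$$
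If $\Delta(F)\neq0$, its divisor is the {\it singular hypersurface} $S=S(X)$. Note that $\delta$ determines $d$.

The derivatives $F_y$ form a section of the rank $r$ bundle $E((d-1)\xi)$. Its zero scheme
$$
\Sigma=\Sigma(X)\subset\FF
$$
is the scheme of {\it singular flags}. By Euler's formula $F$ vanishes on $\Sigma$, and $p(\Sigma)$ is the zero set of $\Delta(F)$. We write $\hS$ for the preimage of $\Sigma$ in the complement of the zero section of $E^\vee$.

On $\hS$ the covector $F_t$ does not depend on the frame. It gives a map $\hg:\hS\ra T^*B$, homogeneous of degree $d$, that is, a homomorphism
\begin{equation}\label{eqhom}
\cO_\Sigma(-d\xi)\longrightarrow\Omega_B|_\Sigma .
\end{equation}
It vanishes at $(A,U)$ exactly if $X$ is singular at $U$. Explicitly, let $U\in X$ and consider $dF_U\in T^*_UG=\Hom(V/U,U)$. Then $(A,U)\in\Sigma$ if and only if the image of $dF_U$ lies in $A$, and in this case $F_t$ is the composition
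\begin{equation}\label{eqcov}
V/A\longrightarrow V/U\stackrel{dF_U}{\longrightarrow}A,
\end{equation}
considered as an element of $T^*_AB=\Hom(V/A,A)$.

\begin{lem}\label{lemdisc}
Let $X$ be any complex with $\Delta(F)\neq0$ and let $t$ be a smooth point of the scheme $S$. Then exactly one point $(t,y)$ of $\Sigma$ lies over $t$, and $F_t(t,y)$ is a nonzero conormal vector of $S$.
\end{lem}

\begin{proof}
The form $f=F(t,\cdot)$ is a smooth point of the discriminant hypersurface. By \cite[Chapter 1, Theorem 1.5]{GKZ} it has a unique singular point $y$, and $d\Delta_f$ is a nonzero multiple of evaluation at $y$. The chain rule gives the assertion.
\end{proof}

Let $\cC=\PP(T^*B)$, with its contact form $\theta\in H^0(\cC,\Omega_\cC\otimes L)$, where $L^{-1}$ is the tautological line bundle. If $X$ is smooth, (\ref{eqhom}) defines a morphism over $B$
$$
\gamma:\Sigma\ra\cC\qquad\mbox{with}\qquad\gamma^*L=\cO_\Sigma(d\xi).
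$$
The next lemma is the usual theory of generating families of Legendrian varieties \cite{AGV}.

\begin{lem}\label{lemleg}
Let $X$ be smooth.\\
{\em (a)} The morphism $\gamma$ is finite, and $\Sigma$ is a local complete intersection of pure dimension $b-1$. In particular $\Delta(F)\neq0$.\\
{\em (b)} The scheme $\hS$ is smooth at $(t,y)$ if and only if there is no $\zeta\neq0$ in $\CC^r$ with $F_{yy}\zeta=0$ and $F_{ty}\zeta=0$. At such a point $\hg$ and $\gamma$ are immersions.
\end{lem}

\begin{proof}
(a): The bundle $\gamma^*L$ is ample on the fibres of $p$, so $\gamma$ is finite. On $\hS$ we have $F_t\,dt=dF-F_y\,dy=0$. Hence $\gamma(\Sigma)$ is an integral variety of the contact structure and has dimension at most $b-1$. On the other hand $\Sigma$ is defined by $r$ equations in a variety of dimension $b+r-1$.

(b): The condition says that the Jacobian matrix $(F_{yt}\,|\,F_{yy})$ of these equations has rank $r$. A tangent vector of $\hS$ killed by $d\hg$ is of the form $(0,\zeta)$ with $F_{yy}\zeta=0$ and $F_{ty}\zeta=0$, hence is zero. By homogeneity $\gamma$ is an immersion as well.
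\end{proof}

We call a complex $X$ {\it ordinary} if $X$ is smooth, $S$ is reduced and $\Sigma$ is normal. We call it {\it regular} if in addition $\Sigma$ is smooth and $\gamma$ is injective. Then $\gamma$ is an embedding.

\begin{prop}\label{propgen}
The regular complexes form a nonempty open subset $\cR$ of $|\cO_G(d)|$.
\end{prop}

\begin{proof}
Over the set of smooth complexes the schemes $\Sigma$ form a flat family, so the conditions are open. For every $A$ the restriction $H^0(\cO_G(d))\ra H^0(\cO_{\alpha(A)}(d))$ is surjective. Hence the sections $F_y$ generate $E((d-1)\xi)$, and $\Sigma$ is smooth for general $F$. For the same reason the divisor $\{(F,A):\Delta(F)(A)=0\}$ is reduced, and so is its general fibre $S$.

It remains to show that $\gamma$ is injective for general $F$. Pairs of distinct flags $x=(A,U)$, $x'=(A,U')$ form a variety of dimension $b+2r-2$. Fix such a pair and let $\Gamma\subset\alpha(A)$ be the line joining $U$ and $U'$. If $x,x'\in\Sigma$, then $F|_\Gamma$ is singular at both points. This imposes $4$ linear conditions on $F$ for $d\geq3$, and $3$ for $d=2$. When they hold, $dF_U$ and $dF_{U'}$ are conormal to $\Gamma$. Every pair of conormal vectors occurs, as one sees from the forms $l^{d-1}l'$, where $l,l'$ are linear, $l'$ vanishes on $\Gamma$, and $l$ vanishes at just one of the two points. These pairs form a space of dimension $2k(r-1)-2$. By (\ref{eqcov}), the equality $\gamma(x)=\gamma(x')$ means that the two covectors are proportional elements of $\Hom(V/(U+U'),A)$. Such pairs form a variety of dimension $(k-1)(r-2)+1$, hence of codimension $b+2r-5$.

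For $d\geq3$ we have altogether $b+2r-1$ conditions, so a general $F$ admits no such $x,x'$. For $d=2$ we have $b+2r-2$ conditions, so a general $F$ admits at most finitely many. But if $d=2$, the line joining $x$ and $x'$ lies in $\Sigma$, and $\gamma$ is given on it by binary quadratic forms without common zero. If this map is not injective, it is a double covering of a line, and there are infinitely many pairs. So there are none.
\end{proof}

\section{Cohomology of the scheme of singular flags}

We use Bott's theorem in the following form (see \cite[Corollary 4.1.9]{W}). Let $\lambda_1\geq\dots\geq\lambda_r$ and $m$ be integers, and put
$$
a_j=\lambda_j+r+1-j,\qquad \nu=\#\{j: a_j<m\}.
$$
If some $a_j$ lies in the interval $[m-k+2,\,m]$, then the twisted Schur functor $\mathbb{S}_\lambda Q(-m)$ on $B$ is acyclic. Otherwise its only nonzero cohomology is in degree $(k-1)\nu$.

\begin{lem}\label{lembott}
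{\em (a)} $H^0(B,E^\vee\otimes E)=\CC$ and $H^1(B,E^\vee\otimes E)=0$.\\
{\em (b)} If $(k,N)\neq(2,4)$, then $E^\vee\otimes E^\vee$ is acyclic.\\
{\em (c)} If $T$ is a direct summand of a tensor power of $E^\vee$ and $j\geq1$, then $H^i(\FF,T(-j\xi))=0$ for $i\leq r$.
\end{lem}

\begin{proof}
(a): For $\lambda=(1,0,\dots,0,-1)$ and $m=0$ we have $a_r=0$.

(b): Here $m=2$, and $\lambda$ is $(2,0,\dots,0)$ or $(1,1,0,\dots,0)$. If $k\geq3$, then $a_r=1$ lies in the interval. If $r\geq4$, then $a_{r-1}=2$ does.

(c): For $j<r$ all direct images under $p$ vanish. For $j\geq r$ the only nonzero one is
$$
R^{r-1}p_*T(-j\xi)=T\otimes\Sym^{j-r}E^\vee\otimes\det E^\vee .
$$
It is a sum of bundles $\mathbb{S}_\lambda Q(-m)$, where $\lambda$ is a partition and $m=|\lambda|+r-1$. Then $a_r<a_{r-1}\leq m$. So the bundle is acyclic or $\nu\geq2$, and it has neither $H^0$ nor $H^1$.
\end{proof}

\begin{prop}\label{propcoh}
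Let $X$ be smooth and $(k,N,d)\neq(2,4,2)$.\\
{\em (a)} $h^0(\Sigma,E^\vee(\xi))=1$.\\
{\em (b)} The restriction $H^0(G,\cO(d))\ra H^0(\Sigma,\cO(d\xi))$ is surjective with kernel $\CC F$.\\
{\em (c)} Let $d=2$ and $1\leq c\leq r$. If $k=2$, assume $c\leq r-2$. Then $h^0(\Sigma,\Sym^cE^\vee(c\xi))=1$.
\end{prop}

\begin{proof}
For a vector bundle $T$ on $\FF$, the Koszul complex resolves $T|_\Sigma$ by the bundles
$$
\cK_i=T\otimes\Lambda^iE^\vee(-i(d-1)\xi),\qquad 0\leq i\leq r .
$$
If $H^i(\cK_i)=0$ for all $i\geq1$, then $H^0(\FF,T)\ra H^0(\Sigma,T)$ is surjective. If $H^{i-1}(\cK_i)=0$ for all $i\geq2$, its kernel is the image of $H^0(\cK_1)$. In (a) and (c) the tautological section is nonzero, so only the upper bound has to be proved.

(a): For $T=E^\vee(\xi)$ we have $H^0(\FF,T)=\CC$ by Lemma \ref{lembott}(a). For $i\geq1$ the group $H^i(\cK_i)$ vanishes by Lemma \ref{lembott}(c), except if $i=1$, $d=2$, where Lemma \ref{lembott}(b) applies.

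(b): For $T=\cO(d\xi)$ we have $\cK_1=E^\vee(\xi)$. So $H^1(\cK_1)=0$, and $H^0(\cK_1)=\CC$ maps onto $\CC F$. For $i\geq2$ the bundle $\cK_i$ has no cohomology in degrees $\leq r$, by Lemma \ref{lembott}(b) if $i=d=2$ and by Lemma \ref{lembott}(c) otherwise.

(c): Let $T=\Sym^cE^\vee(c\xi)$. For $i>c$ the bundle $\cK_i$ is acyclic, since $-r<c-i<0$. For $i\leq c$ its cohomology is that of
$$
\Sym^cQ\otimes\Lambda^iQ\otimes\Sym^{c-i}Q^\vee\otimes\cO_B(-2i).
$$
For $i=0$ the weights are $(j,0,\dots,0,-j)$, and only $j=0$ contributes to $H^0$. Let $1\leq i\leq c$. By Pieri's rule every weight $\lambda$ occurring satisfies
$$
\lambda_j\leq1\ \mbox{ for } j\geq2,\qquad \lambda_j\leq0\ \mbox{ for } j>i+1 .
$$
Suppose it contributes to $H^i$, so that $i=(k-1)\nu$ and $\nu\geq1$. If $\nu\geq r-1$, then $c\geq(k-1)(r-1)$, contrary to the assumptions. Hence $r-\nu\geq2$ and
$$
\nu+2\geq a_{r-\nu}>2i=2(k-1)\nu .
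$$
This forces $k=2$, $\nu=i=1$ and $\lambda_{r-1}=1$. But then $r-1\leq2$, which is Klein's case.
\end{proof}

The following Lefschetz theorem is proved by Sommese's method \cite{So}.

\begin{prop}\label{proplef}
For a smooth complex $X$, the scheme $\Sigma$ is connected and $H^1(\Sigma,\ZZ/\ell)=0$ for every prime $\ell$. In particular, if $\Sigma$ is reduced, then $\Pic\Sigma$ is torsion free.
\end{prop}

\begin{proof}
Extend $F$ to a form on $\Lambda^kV$ and let $P(U,U')$ be its derivative at $U$ in the direction $U'$. This is a section of the ample bundle $\cO(d-1,1)$ on $G\times G$, so $M=\{P\neq0\}$ is affine. A flag $(A,U)$ lies in $\Sigma$ if and only if $P(U,\cdot)$ vanishes on $\alpha(A)$. Hence
$$
W=\{(A,U,U')\in\FF\times_B\FF: P(U,U')\neq0\}
$$
is a bundle of affine spaces over $\FF\setminus\Sigma$, of total dimension $kr+r-2$.

The map $f:W\ra M$ is proper. It is injective outside the diagonal, over which its fibres are $\PP^{k-1}$. So $R^jf_*\ZZ/\ell$ vanishes for $j>2k-2$, and for $j>0$ its support has dimension at most $\dim G=k(r-1)$. A constructible sheaf on an affine variety has no cohomology above the dimension of its support \cite[Theorem 3.1.13]{L}. The Leray spectral sequence gives
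$$
H^i(\FF\setminus\Sigma,\ZZ/\ell)=H^i(W,\ZZ/\ell)=0\quad\mbox{for}\quad i>kr-2+\max(k,r).
$$
By Poincar\'e duality $H^j(\FF,\Sigma;\ZZ/\ell)=0$ for $j<kr-\max(k,r)$. This number is at least $3$, so $\Sigma$ and $\FF$ have the same $H^0$ and $H^1$. The last assertion follows from the Kummer sequence.
\end{proof}

\section{The varieties of cosingular complexes}

An ordinary complex $X$ has a normal connected $\Sigma$. Hence $\Sigma$ and $S$ are irreducible, and $\Sigma\ra S$ is birational by Lemma \ref{lemdisc}. To compare $X$ with a singular complex we need a degree estimate. Put $\eta=\xi+H$.

\begin{lem}\label{lemdeg}
Let $X$ be a smooth complex and $X'$ any complex of the same degree. If $\Sigma_0'$ is an irreducible component of $\Sigma(X')$ of dimension $b-1$, with its reduced structure, then
$$
\eta^{b-1}\cdot[\Sigma'_0]\leq\eta^{b-1}\cdot[\Sigma(X)].
$$
\end{lem}

\begin{proof}
Consider the zero scheme of $F'_y+sF_y$ in $\FF\times\mathbb{A}^1$. All its components have dimension at least $b$. Choose one containing $\Sigma'_0\times\{0\}$. It is not contained in the fibre $s=0$, since $\Sigma_0'$ is a component of that fibre. So it is flat over $\mathbb{A}^1$. For general $s$ the complex $F'+sF$ is smooth, and its scheme of singular flags has pure dimension $b-1$ and the same class as $\Sigma(X)$, namely the top Chern class of $E((d-1)\xi)$. The degree is constant in a flat family, which gives the inequality.
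\end{proof}

\begin{teo}\label{teoord}
Suppose $(k,N,d)\neq(2,4,2)$. Let $X$ be an ordinary complex, for example a general one, and let $X'$ be any complex with $S(X')=S(X)$. Then $X'=X$.
\end{teo}

\begin{proof}
By Lemma \ref{lemdisc}, the part of $\Sigma(X')$ over the smooth locus of $S$ maps bijectively onto this locus. Its closure $\Sigma_0'$ is a component of $\Sigma(X')$, birational to $S$. Let $Y$ be the normalization of the graph of the birational map from $\Sigma$ to $\Sigma'_0$. We have birational morphisms over $B$
$$
u_1:Y\ra\Sigma,\qquad u_2:Y\ra\Sigma_0' .
$$
Put $\xi_i=u_i^*\xi$ and $\eta_i=u_i^*\eta$. The $\eta_i$ are nef, and $\eta_1+\eta_2$ is ample.

The homomorphisms (\ref{eqhom}) for $X$ and $X'$ give maps $\cO(-d\xi_i)\ra\Omega_B|_Y$. By Lemma \ref{lemdisc} both have the conormal line of $S$ as their generic image. The first is the inclusion of a subbundle, because $X$ is smooth. So the second factors through the first, and there is an effective Cartier divisor
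$$
D\sim d(\xi_2-\xi_1)=d(\eta_2-\eta_1).
$$
According to Lemma \ref{lemdeg},
$$
0\geq d\,(\eta_2^{b-1}-\eta_1^{b-1})=\sum_{j=0}^{b-2}D\cdot\eta_1^j\cdot\eta_2^{b-2-j}.
$$
No term of the sum is negative, so all of them vanish. Hence $D\cdot(\eta_1+\eta_2)^{b-2}=0$, that is, $D=0$.

It follows that $\eta_1$ is ample. So $u_1$ is finite, and it is an isomorphism since $\Sigma$ is normal. We identify $Y$ with $\Sigma$. The class $\xi_2-\xi_1$ is torsion, hence zero by Proposition \ref{proplef}. Thus the two morphisms $u_1,u_2:\Sigma\ra\FF=\PP(E^\vee)$ are given by two nonzero sections of the same bundle $E^\vee(\xi)|_\Sigma$. By Proposition \ref{propcoh}(a) they coincide. Therefore $F'$ vanishes on $\Sigma$, and Proposition \ref{propcoh}(b) gives $F'\in\CC F$.
\end{proof}

\begin{rem}
{\em In Klein's case $\Lambda^2E^\vee=\Omega^1_{\PP^3}$ has a one-dimensional $H^1$, and the computation of Proposition \ref{propcoh}(a) gives $h^0(\Sigma,E^\vee(\xi))=2$. The argument then shows only that the singular lines of a cosingular complex are given by a member of this pencil of sections, in agreement with Klein's theorem.}
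\end{rem}

\section{Smooth quadratic complexes}

Throughout this section $d=2$, $(k,N)\neq(2,4)$, and $X$ is an arbitrary smooth complex. We want to show that $X$ is ordinary.

Locally $F=y^\top q(t)\,y$ with a symmetric matrix $q$. Let $K_t\subset E^\vee_t$ be the kernel of $q(t)$, so that $\PP(K_t)$ is the fibre of $\Sigma$ over $t$. The map $\hg$ restricts to a quadratic map
$$
h_t:K_t\ra T^*_tB .
$$
It vanishes only at $0$, hence is finite. Put $S_c=\{t:\dim K_t\geq c\}$. Since $\dim\Sigma=b-1$, we have $\codim S_c\geq c$ for $c\geq 1$. We call a component $Z$ of $S_c$ {\it critical of corank $c$} if its codimension is exactly $c$. In this case let $Z^\circ$ be the dense open set where $Z$ is smooth and $\dim K_t=c$, and let $\Sigma_Z$ be the closure of $\Sigma\cap p^{-1}(Z^\circ)$. Counting dimensions, we see that the $\Sigma_Z$ are exactly the irreducible components of $\Sigma$.

\begin{lem}\label{lemfib}
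{\em (a)} For every $t\in S$, the scheme $\Sigma$ is smooth at the general point of $\PP(K_t)$. In particular $\Sigma$ is reduced.\\
{\em (b)} If $\dim K_t=c'$ on a locally closed set $Z'\subset B$ of codimension at least $c'+1$, then $\Sing\Sigma\cap p^{-1}(Z')$ has dimension at most $b-3$.
\end{lem}

\begin{proof}
By Lemma \ref{lemleg}(b), $\hS$ is smooth at $(t,y)$ if and only if $h_t$ is an immersion at $y$. A finite map is an immersion at a general point. So $\Sigma$ is generically reduced, and being Cohen--Macaulay it is reduced. In (b) the dimension is at most $(b-c'-1)+(c'-2)$.
\end{proof}

Let $Z$ be critical of corank $c$. Near a point of $Z^\circ$ choose coordinates $t=(z,w)$ with $Z=\{w_1=\dots=w_c=0\}$. Choose a frame in which $q$ is block diagonal, with an invertible block $q_0$ and a $c\times c$ block vanishing on $Z$. Writing the fibre coordinates as $(y',y)$, now with $y\in\CC^c$, we have
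\begin{equation}\label{eqloc}
F=y'^\top q_0\,y'+\sum_{i=1}^c w_i\,h_i(z,w,y),
\end{equation}
where the $h_i$ are quadratic forms in $y$. The equations of $\hS$ are
\begin{equation}\label{eqsig}
q_0y'=0,\qquad\sum_{i=1}^c w_i\frac{\partial h_i}{\partial y_j}=0\quad(j=1,\dots,c).
\end{equation}
For $t=(z,0)$ we have $K_t=\{y'=0\}$ and $h_t=\sum h_i\,dw_i$. So $h_t$ is a finite map of degree $2^c$ from $K_t$ onto the conormal space of $Z$. We put
$$
\Jac=\det(\partial h_i/\partial y_j),
$$
a form of degree $c$ in $y$.

\begin{lem}\label{lemhalf}
If $k=2$, every critical component has corank $c\leq r-2$.
\end{lem}

\begin{proof}
Here $B=\PP^r$ with $r\geq4$, and $E^\vee=T_B(-2)$. So we may regard $K_t$ as a subspace of $T_tB$. By (\ref{eqcov}) the covector $h_t(y)$ vanishes on the vector $y$. For $t\in Z^\circ$ this reads
$$
\sum_{i=1}^c h_i(y)\,dw_i(y)=0\qquad\mbox{for all } y\in K_t .
$$
The $c$ quadrics $h_i$ in $c$ variables have no common zero, so they form a regular sequence and have no linear syzygy. Hence all $dw_i$ vanish on $K_t$, that is, $K_t\subset T_tZ$. This gives $c\leq r-c$, and so $c\leq r-2$.
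\end{proof}

\begin{prop}\label{propres}
Let $Z$ be a critical component whose corank $c$ is as large as possible. Then $\Sym^cE^\vee(c\xi)$ has a nonzero section on $\Sigma$ which vanishes on every component other than $\Sigma_Z$.
\end{prop}

\begin{proof}
A section of this bundle is a homomorphism $e:\Sym^cE\ra\cO_\Sigma(c\xi)$. It assigns to a local family $\varphi$ of forms of degree $c$ a function $e(\varphi)$ on $\hS$, homogeneous of degree $c$. For $t\in Z^\circ$ and general $y\in K_t$ we define
\begin{equation}\label{eqe}
e(\varphi)(t,y)=\sum_{\tilde y\in K_t,\ h_t(\tilde y)=h_t(y)}\varphi(t,\tilde y)\,\frac{\Jac(t,y)}{\Jac(t,\tilde y)} .
\end{equation}
The quotient of the Jacobians of $h_t$ at two points does not depend on any choice of bases. So (\ref{eqe}) defines a rational section on $\Sigma_Z$. We extend it by zero to the other components and show that it is regular.

{\it Step 1: $e$ is regular over $Z^\circ$, and $e\neq0$.} In the coordinates (\ref{eqloc}) put
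$$
\rho(z,v)=\sum_{h_{(z,0)}(\tilde y)=v}\frac{\varphi(z,0,\tilde y)}{\Jac(z,0,\tilde y)}.
$$
Then $\rho\,dz\wedge dv$ is the trace of $\varphi\,dz\wedge dy$ under the finite map $(z,y)\mapsto(z,h_{(z,0)}(y))$. Hence $\rho$ is holomorphic (see \cite[Section 5.1]{GH}). It is homogeneous of degree $0$ in $v$, so it depends only on $z$. The holomorphic function $\rho(z)\Jac(z,w,y)$ agrees with (\ref{eqe}) for $w=0$. By (\ref{eqsig}) it vanishes at all points of $\hS$ with $w\neq0$, and therefore on the other components. So it is equal to $e(\varphi)$. For $\varphi=\Jac$ we get $\rho=2^c$, whence $e\neq0$.

{\it Step 2: an intrinsic expression for the quotients in (\ref{eqe}).} Fix coordinates and a frame near an arbitrary point of $Z$. On the smooth locus of $\hS$, the Poincar\'e residue of the coordinate volume form with respect to the $r$ equations of $\hS$ is a nowhere vanishing $b$-form. Let $\omega$ be the dual field of $b$-vectors, and put
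$$
\mu=\|d\hg(\omega)\|,
$$
where the norm is the standard Hermitian norm in the coordinates of $T^*B$. By Lemma \ref{lemleg}(b), $\mu$ is continuous and positive on the smooth locus of $\hS$.

A change of coordinates and frame multiplies the residue form by a unit depending only on $t$. So over $Z^\circ$ we may compute it from (\ref{eqsig}). Where $\Jac\neq0$ it is $dz\wedge dy/\Jac$, up to a unit depending only on $z$. If $(z,v)$ are the coordinates on the conormal bundle of $Z$, then $\hg^*(dz\wedge dv)=\Jac\cdot dz\wedge dy$. Hence $d\hg(\omega)$ is $\Jac^2$ times a $b$-vector which depends only on the image point $(z,v)$. For any two points occurring in (\ref{eqe}) this gives
\begin{equation}\label{eqmu}
\left|\frac{\Jac(t,y)}{\Jac(t,\tilde y)}\right|^2=\frac{\mu(t,y)}{\mu(t,\tilde y)} .
\end{equation}

{\it Step 3: $e$ is regular on $T=\Sigma\cap p^{-1}(Z\setminus Z^\circ)$.} Decompose $Z\setminus Z^\circ$ into locally closed sets $Z'$ on which $\dim K_t$ has a constant value $c'\geq c$. Each has codimension at least $c'+1$. For $c'=c$ this is clear, and for $c'>c$ it follows from the maximality of $c$. By Lemma \ref{lemfib}(b) and the finiteness of $\gamma$, the closed set
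$$
T_1=\gamma^{-1}\gamma(T\cap\Sing\Sigma)
$$
has codimension at least $2$ in $\Sigma$.

Let $x\in T\setminus T_1$. If $x\notin\Sigma_Z$, then $e$ is zero near $x$. Otherwise choose $\hat x\in\hS$ over $x$. The finite set $\hg^{-1}\hg(\hat x)$ consists of smooth points of $\hS$. When $(t,y)$ tends to $\hat x$, all points $(t,\tilde y)$ in (\ref{eqe}) approach this set, since $\hg$ is proper over the complement of the zero section. By (\ref{eqmu}) each of the $2^c$ terms of (\ref{eqe}) stays bounded. As $\Sigma$ is smooth at $x$, the rational section $e$ is regular there.

Thus $e$ is regular outside $T_1$. Since $\Sigma$ is Cohen--Macaulay, it is regular everywhere.
\end{proof}

\begin{teo}\label{teoquad}
Let $X$ be any smooth quadratic complex in $\Gr(k,V)$, where $(k,N)\neq(2,4)$. Then $X$ is ordinary, and $S(X)$ is irreducible and normal with singular locus of codimension at least $3$ in $B$. If $X'$ is any complex with $S(X')=S(X)$, then $X'=X$.
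\end{teo}

\begin{proof}
Suppose there is a critical component $Z$ of corank $c\geq2$, and take $c$ maximal. Then $\Sigma_Z$ is not the only component of $\Sigma$, because $p(\Sigma)$ is a divisor. By Lemma \ref{lemhalf} and Proposition \ref{propcoh}(c), the space $H^0(\Sigma,\Sym^cE^\vee(c\xi))$ is spanned by the tautological section, which vanishes nowhere. This contradicts Proposition \ref{propres}.

Hence $\codim S_c\geq c+1$ for all $c\geq2$. By Lemma \ref{lemfib}, $\Sigma$ is smooth over $S\setminus S_2$ and its singular locus has codimension at least $2$. So $\Sigma$ is normal. At a point of $S\setminus S_2$ with $K_t=\CC y$, the differential of $\det q$ is a nonzero multiple of $h_t(y)\neq0$. Thus $S$ is smooth outside $S_2$, which has codimension at least $3$ in $B$, and $S$ is reduced and normal. So $X$ is ordinary, $S$ is irreducible, and Theorem \ref{teoord} applies.
\end{proof}

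\section{Moduli of complexes and of their singular hypersurfaces}

In this section $(k,N,d)\neq(2,4,2)$. The group $PGL(V)$ acts on complexes and on hypersurfaces of $B$, and the map $X\mapsto S(X)$ is equivariant. The following corollary applies in particular to all smooth quadratic complexes.

\begin{cor}\label{cormod}
Let $X$ be an ordinary complex and $X'$ a complex of the same degree whose singular hypersurface is defined.\\
{\em (a)} An element of $PGL(V)$ maps $X$ to $X'$ if and only if it maps $S(X)$ to $S(X')$.\\
{\em (b)} The differential of the map $X\mapsto S(X)$ is injective at $X$.\\
{\em (c)} If $k=2$, every isomorphism of abstract schemes $S(X)\simeq S(X')$ is induced by a projective transformation which maps $X$ to $X'$.
\end{cor}

\begin{proof}
(a) follows from Theorem \ref{teoord}.

(b): Suppose the derivative of $\Delta(F)$ in the direction $\dot F$ is a multiple of $\Delta(F)$. By the proof of Lemma \ref{lemdisc}, $\dot F$ vanishes on $\Sigma$ over the smooth locus of $S$, hence on all of $\Sigma$. By Proposition \ref{propcoh}(b), $\dot F\in\CC F$.

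(c): The isomorphism preserves $\cO(1)$. For $N\geq5$ this bundle generates the Picard group, by the Grothendieck--Lefschetz theorem. For $N=4$ the dualizing sheaf is $\cO(\delta-4)$ with $\delta\geq24$, and the Picard group of a reduced surface in $\PP^3$ is torsion free by the Lefschetz theorem. Since $H^0(S,\cO(1))=V^\vee$, the isomorphism is induced by an element of $PGL(V)$, and (a) applies.
\end{proof}

It remains to describe the image. Let $\cH$ be the locally closed subscheme of the Hilbert scheme of $\cC$ parametrizing smooth connected subvarieties $\Lambda$ of dimension $b-1$ on which $\theta$ restricts to zero. Each such $\Lambda$ is the conormal variety of its image in $B$. So $\cH$ parametrizes the irreducible subvarieties of $B$ with smooth conormal variety. It takes the place of the equisingular strata of quartics in \cite{AL}. Associating to a regular complex the conormal variety $\gamma(\Sigma)$ of its singular hypersurface, we obtain an equivariant morphism
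$$
\pi:\cR\longrightarrow\cH .
$$

\begin{teo}\label{teoopen}
For $(k,N,d)\neq(2,4,2)$ the morphism $\pi$ is an open immersion, and so is the induced morphism of moduli stacks $[\cR/PGL(V)]\ra[\cH/PGL(V)]$. In particular, let $X$ be regular. Then every small deformation of $S(X)$ in which the conormal varieties form a flat family consists of singular hypersurfaces of uniquely determined complexes.
\end{teo}

\begin{proof}
Let $\Lambda=\pi(X)$. We use the description of Legendrian deformations given by Merkulov \cite{M}. A tangent vector of $\cH$ at $\Lambda$ is a normal vector field $v$ such that, in a local trivialization of $L$, the form $d(\theta(v))+\iota_vd\theta$ restricts to zero on $\Lambda$. If $\theta(v)=0$, then $v$ lies in the contact distribution and is orthogonal to $T\Lambda$ with respect to $d\theta$. It is then tangent to $\Lambda$, that is, zero as a normal field. So
$$
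\theta:T_\Lambda\cH\longrightarrow H^0(\Lambda,L)=H^0(\Sigma,\cO(d\xi))
$$
is injective.

Consider a deformation $F+s\dot F$ and a singular flag $(t(s),y(s))$ moving with it. The equation of the complex vanishes at this flag for all $s$. Differentiating at $s=0$ and using $F_y=0$, we get $\dot F+F_t\,\dot t=0$. This says
$$
\theta(d\pi(\dot F))=-\dot F|_\Sigma .
$$
By Proposition \ref{propcoh}(b) the composition $\theta\circ d\pi$ is bijective, and hence so is $d\pi$. Since $\cR$ is smooth, $\cH$ is smooth at $\Lambda$ and $\pi$ is \'etale. It is injective by Theorem \ref{teoord}, and therefore an open immersion. The statement on stacks follows by equivariance.
\end{proof}

\end{document}
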